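\documentclass[12pt,leqno]{amsart}
\usepackage{a4,amssymb,amsthm,amsmath,url,enumerate}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\Sq}{\mathsf{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}

\title[Sums of squares without patching]{Sums of squares in function fields over henselian fields, without patching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a function field in one variable over a field with a henselian discrete valuation of rank $n$ and real residue field $k$. For $k$ hereditarily euclidean, G.~Manzano-Flores showed that the sums of two squares have index $2^m$ in the nonzero sums of squares of $F$, where $m$ counts certain valuations on $F$, and he gave an analogue for sums of $2^r$ squares. We give a short proof that uses neither field patching nor regular models. Its local-global step comes down to Hensel's lemma for the polynomial Pell equation. The proof determines the quotient group whenever $k(X)$ has Pythagoras number at most $2^r$. In this generality the formula needs an additional factor, which we identify.

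\medskip\noindent
{\sc Classification (MSC 2020):} 11E81, 12D15, 12J10
\end{abstract}

\maketitle

\section{Introduction}

Given a field $K$, we write $\Sq(K)$ for the group of its nonzero sums of squares and $\Sq_d(K)$ for the subset of those that need at most $d$ squares. The least $d$ for which the two sets agree is the Pythagoras number $p(K)$, and the least $d$ with $-1\in\Sq_d(K)$ is the level $s(K)$. Either may be infinite, and $K$ is called real if $s(K)=\infty$. By a theorem of Pfister (see \cite[Chap.~XI]{Lam}) the set $\Sq_{2^r}(K)$ is a group, so one can form the quotient $G_r(K)=\Sq(K)/\Sq_{2^r}(K)$. For a function field in one variable $F$ over $\RR$, the group $G_1(F)$ is trivial \cite{Witt}. Over $\RR(\!(t)\!)$ it need not be \cite{TVY}. K.J.~Becher, D.~Grimm and J.~Van Geel \cite[Section 6]{BGVG} proved that it is finite over $\RR(\!(t_1)\!)\ldots(\!(t_n)\!)$ and computed its order for $n=1$.

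G.~Manzano-Flores \cite{MF} computed the order for all $n$. Let $r\geq1$, let $v$ be a henselian valuation on $K$ with value group $\ZZ^n$, ordered lexicographically, and with real residue field $\kappa_v$, and let $F/K$ be a function field in one variable. Let $V(F/v)$ be the set of extensions $w$ of $v$ to $F$, up to equivalence, for which $\kappa_w/\kappa_v$ is transcendental. Put
$$\XX^r(F/v)=\bigcup_{v'}\,\{w\in V(F/v')\mid 2^r\leq s(\kappa_w)<\infty\},$$
where $v'$ runs over the $n$ nontrivial coarsenings of $v$. The formula of \cite[Theorem 3.6]{MF} reads
\begin{equation}\label{count}
|G_r(F)|=2^{|\XX^r(F/v)|}<\infty.
\end{equation}
In the version cited, it is stated under the hypothesis $p(\kappa_v(X))\leq2^r$. This does not suffice, even for $n=0$ (Example \ref{counter}). The induction given there needs $p(E)\leq 2^r$ for \emph{every} function field in one variable $E/\kappa_v$. The stronger hypothesis, which also appears in \cite{GM}, holds in the principal case, where $r=1$ and $\kappa_v$ is hereditarily euclidean. In this article we keep the weaker hypothesis and show in Theorem \ref{main} that $\XX^r(F/v)$ is finite and that
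$$G_r(F)\simeq(\ZZ/2\ZZ)^{|\XX^r(F/v)|}\times\prod_{w\in V(F/v)}G_r(\kappa_w).$$
This gives \eqref{count} under the stronger hypothesis, and in every other case where it is true.

The proof in \cite{MF} rests on two deep results. One is a local-global principle for isotropy over function fields of curves over complete fields \cite{CTPS,Gr}, which comes from field patching \cite{HHK}. The other is the finiteness of the set of nonruled residue field extensions \cite{BGVG,BG}, which comes from regular models and hence from resolution of singularities. They are combined with a descent from the completion, Ohm's ruled residue theorem and Ribenboim's approximation theorem for dependent valuations. The more recent local-global principles in \cite{BDGMZ} and \cite{BGG} also depend on patching.

We use none of these results. In place of patching we prove the following criterion (Proposition \ref{split}): if, at every extension of $v$ to $F$, one of two given elements $a,b$ has residue $1$, then $a=x^2-by^2$ for some $x,y\in F$. It is obtained by lifting a solution of high degree of the equation $x^2-(X^2-1)y^2=1$ with Hensel's lemma. To apply it, we take an approximate representation of a sum of squares by $2^r$ squares, and let $a$ be the multiplicative error. We arrange that $a$ has residue $1$ except at finitely many nonreal points of the special fibre of a model. At those points the negative $b$ of a suitable sum of $2^r-1$ squares has residue $1$. The finiteness statement is proved with a derivation and the Hurwitz formula. Apart from textbook facts on quadratic forms, valuations, normalisations and curves, the proof of Theorem \ref{main} quotes only the description of $p(k(X))$ in Theorem \ref{pfister}.

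Several ideas are borrowed. The comparison of $G_r(F)$ with the groups of the completions of $F$ comes from \cite[Section 6]{BGVG}, and induction through the rank-one coarsening is used in \cite{MF} and \cite{GM}. Passing to an unobstructed solution of high degree on the special fibre in order to apply Hensel's lemma is a technique from the theory of rational curves; see \cite{Kol}. M.~Bruneaux and F.~Scavia \cite{BS} have used it, by way of comb smoothing, to obtain local-global principles for curves with good reduction. Here the reduction is arbitrary and the solution is explicit.

\section{Preliminaries}

All fields, including residue fields, have characteristic zero. We fix $r\geq1$ and set $N=2^r$ and $q(y)=y_1^2+\dots+y_N^2$. If $s(L)<N$, then $q$ is isotropic over $L$, so that $\Sq_N(L)=L^\times$.

Our reference for valuations is \cite{EP}. For a valuation $w$ we denote by $\OO_w$, $\mm_w$ and $\kappa_w$ its ring, maximal ideal and residue field. If $s(\kappa_w)\geq N$, then $q$ is anisotropic over $\kappa_w$, and therefore
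\begin{equation}\label{nocancel}
w(q(y))=2\min\{w(y_1),\dots,w(y_N)\}.
\end{equation}
We use Hensel's lemma in several variables \cite[Theorem I.4.2]{Mil}: if $v$ is henselian and $\Phi:\OO_v^i\to\OO_v^j$ is a polynomial map, then any zero of $\Phi$ over $\kappa_v$ at which the differential is surjective lifts to a zero in $\OO_v^i$.

Let $F/K$ be a function field in one variable and $w\in V(F/v)$. If $T\in\OO_w$ has transcendental residue, then $w$ restricts on $K(T)$ to the Gauss extension of $v$ \cite[Corollary 2.2.2]{EP}. Hence $\kappa_w/\kappa_v$ is a function field in one variable, the value group of $v$ has finite index in that of $w$, and a given $T$ has transcendental residue for only finitely many $w$. We call $\kappa_w/\kappa_v$ \emph{ruled} if $\kappa_w\simeq\ell(X)$ for a finite extension $\ell/\kappa_v$.

\begin{thm}[Pfister; Becher--Van Geel]\label{pfister}
For a real field $k$, the following are equivalent:
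\begin{enumerate}[$(i)$]
\item $p(k(X))\leq N$.
\item $s(\ell)<N$ for every nonreal finite extension $\ell/k$.
\item $p(\ell)<N$ for every real finite extension $\ell/k$.
\end{enumerate}
\end{thm}
\begin{proof} This is \cite[Theorem 3.5]{BV}. \end{proof}

We say that $k$ \emph{satisfies} $(P_r)$ if it is real and these conditions hold.

\begin{cor}\label{inherit}
Assume that $k$ satisfies $(P_r)$.
\begin{enumerate}[$(a)$]
\item If $E/k$ is ruled, then $G_r(E)$ is trivial, and either $E$ is real or $s(E)<N$.
\item Any field with a henselian valuation with residue field $k$ satisfies $(P_r)$.
\end{enumerate}
\end{cor}
\begin{proof}
$(a)$ Let $E=\ell(X)$. If $\ell$ is nonreal, then $s(E)<N$. Otherwise $E$ is real and $\ell$ inherits $(ii)$. $(b)$ A finite extension of such a field is henselian, so it has the same level as its residue field, which is finite over $k$.
\end{proof}

In \cite{MF} the valuations in $\XX^r(F/v)$ are also required to have value group $\ZZ^i$ and a nonruled residue field extension. By the above, both conditions are automatic when $\kappa_v$ satisfies $(P_r)$.

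For a discrete valuation $w$ of rank one on $F$, let $F^w$ denote the completion. We set $\varepsilon(w)=1$ if $N\leq s(\kappa_w)<\infty$, and $\varepsilon(w)=0$ otherwise.

\begin{lem}\label{local}
We have $G_r(F^w)\simeq(\ZZ/2\ZZ)^{\varepsilon(w)}\times G_r(\kappa_w)$. The residue of a unit in $\Sq_N(F^w)$ lies in $\Sq_N(\kappa_w)$.
\end{lem}
\begin{proof}
This is clear if $s(\kappa_w)=s(F^w)<N$, so assume that $s(\kappa_w)\geq N$. A uniformizer identifies the square class group of $F^w$ with $\ZZ/2\ZZ\times\kappa_w^\times/\kappa_w^{\times2}$. By \eqref{nocancel}, $\Sq_N(F^w)$ corresponds to $0\times\Sq_N(\kappa_w)$. If $\kappa_w$ is real, then likewise $\Sq(F^w)$ corresponds to $0\times\Sq(\kappa_w)$. If not, then all elements of $F^w$ and of $\kappa_w$ are sums of squares.
\end{proof}

A closed point of a curve is called \emph{real} if its residue field is real.

\begin{lem}\label{curve}
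Assume that $k$ satisfies $(P_r)$. Let $A$ be the coordinate ring of a reduced affine curve over $k$, and let $E$ be its total ring of fractions. Let $\sigma\in A^\times$ be a sum of squares in $A$ and a sum of $N$ squares in $E$. Then $\sigma$ is a sum of $N$ squares in $A[1/z]$ for some $z\in A$ that vanishes at no real point.
\end{lem}
\begin{proof}
Write $\sigma=q(y_0)$ with $y_0\in E^N$. Let $\Sigma$ be the finite set of singular real points, and let $\hat A$ be the product of the completed local rings at these points. Let $\hat E$ be the product of the completions of $E$ at the points of the normalisation above $\Sigma$. As the normalisation is finite, $\hat A$ is an open subring of $\hat E$, and an element of $E$ that maps into $\hat A$ is regular on $\Sigma$.

By Theorem \ref{pfister}\,$(iii)$ and Hensel's lemma, $\sigma=q(\hat y)$ for some $\hat y\in\hat A^N$. Over each factor of $\hat E$, a product of two reflections of $q$ sends $y_0$ to $\hat y$. Indeed, if $q(y_0+\hat y)\neq0$, reflect along $y_0+\hat y$ and then along $\hat y$. Otherwise reflect along an anisotropic vector orthogonal to $y_0$, and then along $y_0-\hat y$. By weak approximation we may replace the two reflection vectors by nearby vectors in $E^N$. This gives $y\in E^N$ with $q(y)=\sigma$ that is regular on $\Sigma$.

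By \eqref{nocancel}, $y$ is also regular at the nonsingular real points. So the ideal $\{a\in A\mid ay\in A^N\}$ has no real zero. Take for $z$ the sum of the squares of a finite set of generators.
\end{proof}

For discrete valuations of rank one, the next statement is known from \cite[Corollary 3.9]{BGVG} and \cite[Theorem 5.3]{BG}. The proof below is an algebraic form of the familiar fact that, in residue characteristic zero, the reduction of a cover of the line is governed by the relative position of its branch points.

\begin{prop}\label{finite}
Let $v$ be a henselian valuation on $K$ and let $F/K$ be a function field in one variable. Then $\kappa_w/\kappa_v$ is ruled for all but finitely many $w\in V(F/v)$.
\end{prop}
\begin{proof}
Let $K'$ be an algebraic closure of $K$ and $F'=FK'$ a compositum. The unique extension of $v$ to $K'$ has divisible value group, and its residue field $k'$ is an algebraic closure of $\kappa_v$. Fix $X\in F$ transcendental over $K$. The integral closure $B$ of $K'[X]$ in $F'$ is a finite $K'[X]$-module, so there is a nonzero $\Delta\in K'[X]$ such that the derivation $\Delta\cdot d/dX$ maps $B$ into itself.

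Let $w\in V(F/v)$ and extend it to a valuation $w'$ on $F'$. Then $F'$ and $K'$ have the same value group, and some element of $K'(X)$ has transcendental residue. Splitting it into linear factors, we find $\alpha,\beta\in K'$ such that $T=(X-\alpha)/\beta$ has transcendental residue $t$. We discard the finitely many $w$ for which $\alpha$ and $\alpha+\beta$ can both be chosen among the roots of $\Delta$. Scale $\Delta$ so that $w'(\Delta)=0$. Its residue $\overline\Delta\in k'[t]$ has at most one root, since two distinct roots would lift to such a choice. Fix $t_0\in k'$ such that $\overline\Delta$ has no root other than $t_0$.

We claim that $\kappa_{w'}/k'(t)$ is unramified outside $t_0$ and $\infty$. Let $\OO$ be the Gauss valuation ring $\OO_{w'}\cap K'(T)$ and let $D$ be its integral closure in $F'$. The value group is divisible, and there is no defect in residue characteristic zero \cite[Section 3.3]{EP}. So the product of the residue fields of $D$ has degree $[F':K'(T)]$ over $k'(t)$. Lifting a generator of this product gives $D=\OO[\theta]$, where the minimal polynomial of $\theta$ has separable reduction. Differentiating the equation of $\theta$, we see that $d/dT$ preserves $D$. Being $K'$-linear, it also preserves $\mm_{w'}$, and it induces $d/dt$ on $\kappa_{w'}$.

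Let $A$ be the image of $B\cap D$ in $\kappa_{w'}$. It is stable under $\delta=\overline\Delta\cdot d/dt$. It is integral over $k'[t]$, because minimal polynomials of elements of $B\cap D$ have coefficients in $K'[T]\cap\OO$. Its fraction field is $\kappa_{w'}$, because $h\theta\in B$ for some $h\in K'[T]\cap\OO^\times$. Suppose that a place $P$ of $\kappa_{w'}$ with $t(P)\neq t_0,\infty$ has ramification index $e>1$. Choose $f\in A$ whose order at $P$ is not divisible by $e$. Each application of $\delta$ lowers this order by exactly $e$, so some $\delta^jf\in A$ has a pole at $P$. This contradicts integrality and proves the claim.

If $m_0$ and $m_\infty$ are the numbers of places above $t_0$ and $\infty$, the Hurwitz formula now gives $2g-2=-m_0-m_\infty$ for the genus $g$ of $\kappa_{w'}$. Thus $g=0$ and $t$ has a single pole. A suitable power of the minimal polynomial of $\alpha$ over $K$, divided by a constant from $K$, is a unit for $w$ and is divisible by $T$ in $K'[T]$. Its residue is an element of $\kappa_w$ which is a nonconstant polynomial in $t$. So the subfield $\kappa_wk'$ of $\kappa_{w'}$ has genus zero, and an element of $\kappa_w$ has a single pole in it. Hence, over its field of constants, $\kappa_w$ has genus zero and a place of degree one. It is therefore ruled.
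\end{proof}

\section{Sums of squares modulo sums of $2^r$ squares}

Throughout this section, $v$ is a henselian valuation on $K$ and $F/K$ is a function field in one variable.

\begin{lem}\label{pell}
Let $B$ be a commutative $\OO_v[X]$-algebra which is free with basis $e_1=1,e_2,\dots,e_d$, and let $a\in1+\mm_vB$. Then there exist $x,y\in B$ and $z\in1+\mm_vB$ such that
$$x^2-(X^2-1)y^2=az^2.$$
\end{lem}
\begin{proof}
Define the Chebyshev polynomials $P_j,Q_j\in\ZZ[X]$ by
$$(X+\sqrt{X^2-1})^j=P_j+Q_j\sqrt{X^2-1}.$$
Then $\deg Q_j<\deg P_j=j$, the leading coefficient of $P_j$ is a power of $2$, and
\begin{equation}\label{cheb}
P_mP_j\pm(X^2-1)Q_mQ_j=P_{m\pm j}\qquad\text{for }0\leq j\leq m.
\end{equation}
Let $c\geq1$ bound the degrees of the coordinates of $a$ and of all products $e_ie_j$. Put $c_1=0$ and $c_i=c$ for $i>1$. Let $B_m$ be the free $\OO_v$-module spanned by the $X^je_i$ with $j+c_i\leq m$. Then $B_mB_{m'}\subseteq B_{m+m'}$ and $a\in B_{2c}$, so we have a polynomial map
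$$\Phi:B_{3c}\times B_{3c-1}\times B_{2c}\to B_{6c},\qquad(x,y,z)\mapsto x^2-(X^2-1)y^2-az^2.$$
Modulo $\mm_v$, the point $(P_{3c},Q_{3c},1)$ is a zero of $\Phi$, and the differential there is twice the map
$$(\xi,\eta,\zeta)\mapsto P_{3c}\,\xi-(X^2-1)Q_{3c}\,\eta-\zeta.$$
The elements $P_le_i$ with $0\leq l\leq 6c-c_i$ form a basis of $B_{6c}$. By \eqref{cheb}, those with $l\geq c_i$ are the images of the triples $(P_je_i,\pm Q_je_i,0)$ with $0\leq j\leq3c-c_i$. Those with $l<c_i$ are the images of the triples $(0,0,-P_le_i)$. So the differential is surjective, and Hensel's lemma applies.
\end{proof}

The following criterion is related to the injectivity of the specialisation map on Brauer groups \cite[Theorem 1.8]{CTOP}, which we do not use.

\begin{prop}\label{split}
Let $a,b\in F$. Assume that every extension $w$ of $v$ to $F$, of any rank, satisfies $w(a-1)>0$ or $w(b-1)>0$. Then $a=x^2-by^2$ for some $x,y\in F$.
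\end{prop}
\begin{proof}
Suppose first that $w(b-1)>0$ for all $w$. Then $b$ is algebraic over $K$, as otherwise a Gauss extension would violate this. So $b$ is a nonzero square in the henselian field $K(b)$, and the claim is clear. We may therefore fix an extension $w_0$ with $w_0(b-1)\leq0$, and also assume that $a\neq1$. Put $\alpha=a-1$ and $f=1+2/(b-1)$, so that $f^2-1=4b/(b-1)^2$.

By hypothesis, no extension $w$ of $v$ has both $f$ and $\alpha^{-1}$ in $\OO_w$. By Chevalley's extension theorem \cite[Theorem 3.1.1]{EP}, $\mm_v$ generates the unit ideal of $\OO_v[f,\alpha^{-1}]$. Thus $1=\sum_{i=0}^dc_i(f)\alpha^{-i}$ for some $d\geq1$ and $c_0,\dots,c_d\in\mm_v[X]$. Set $g=1-c_0$ and
$$B=\OO_v[X,Y]\Big/\Big(Y^d-\sum_{i=1}^dc_i\,g^{i-1}Y^{d-i}\Big).$$
Then $X\mapsto f$, $Y\mapsto g(f)\alpha$ defines a homomorphism $\varphi:B\to F$. Its image is integral over $\OO_v[f]$ and hence lies in $\OO_{w_0}$. In particular, $\varphi$ does not vanish at any element of $1+\mm_vB$.

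Modulo $\mm_vB$ we have $g=1$ and $Y^d=0$, so $g(g+Y)$ is the square of a unit there. Choose $u\in B$ such that $\tilde a=u^2g(g+Y)$ lies in $1+\mm_vB$, and note that $\varphi(\tilde a)=\varphi(ug)^2a$. Applying Lemma \ref{pell} to $\tilde a$, we obtain
$$\varphi(x)^2-(f^2-1)\varphi(y)^2=\varphi(\tilde az^2)=\varphi(ugz)^2\,a,$$
where $\varphi(\tilde az^2)\neq0$. It remains to divide by $\varphi(ugz)^2$.
\end{proof}

We can now prove the local-global principle that we need. It can also be deduced from the patching results cited in the introduction; compare \cite{BGG}.

\begin{prop}\label{lgp}
Assume that $v$ has value group $\ZZ$ and that $\kappa_v$ satisfies $(P_r)$. Let $\sigma\in\Sq(F)$ be such that $\sigma\in\Sq_N(F^w)$ for all $w\in V(F/v)$. Then $\sigma\in\Sq_N(F)$.
\end{prop}
\begin{proof}
We may assume that $-1$ is not a square in $F$, and we may multiply $\sigma$ by elements of $\Sq_2(F)$. After multiplying by $1+X^2$ for a transcendental $X\in F$, we have $\sigma=x_0^2+\dots+x_m^2$ with $x_1/x_0$ transcendental over $K$.

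Let $\mathcal C$ be the normalisation in $F$ of the closure of the point $(x_0:\dots:x_m)$ in $\mathbb P^m_{\OO_v}$. It is finite over $\mathbb P^m_{\OO_v}$, and its reduced special fibre $C$ is a projective curve over $\kappa_v$; see \cite[8.2.39, 8.2.40 and 8.3.3]{Liu}. The local rings of $\mathcal C$ at the generic points of $C$ are the rings of valuations in $V(F/v)$. By properness, every extension of $v$ to $F$ has a unique centre on $\mathcal C$, and it lies on $C$.

\smallskip
\emph{Step 1: the real points.} As $C$ is a curve, two general $\ZZ$-linear combinations $\lambda_0,\lambda_1$ of the coordinates $x_i$ have no common zero on $C$. Let $\rho=\lambda_0^2+\lambda_1^2$. The open set $U\subseteq\mathcal C$ where the quadratic forms $\sigma$ and $\rho$ in the coordinates are both nonzero is affine, nonempty, and contains all real points of $C$. On $U$ the function
$$\sigma/\rho=\sum_{i,j}(x_i\lambda_j/\rho)^2$$
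is a unit and a sum of squares. We replace $\sigma$ by $\sigma/\rho$. By Lemma \ref{local} we may apply Lemma \ref{curve} to the (possibly empty) curve $U\cap C$. Lift the resulting $z$ to a nonzero function on $U$ and remove its zeros from $U$. Then $U=\operatorname{Spec}R$ still contains all real points of $C$, and there exists $y'\in R^N$ with $q(y')=\sigma$ on $U\cap C$.

\smallskip
\emph{Step 2: the remaining components.} Let $W\subseteq V(F/v)$ be the finite set given by the generic points of $C$ outside $U$. By the hypothesis and weak approximation, there exist $g\in R^N$ and $h\in R\setminus\{0\}$ such that $q(g/h)/\sigma\in1+\mm_w$ for all $w\in W$. For $w\in W$, the $\mathbb Q$-subspace $R\cap\OO_w$ of $R$ is proper. So some $c\in R$ has $w(c)<0$ for all $w\in W$; if $W$ is empty, take $c=0$. Let $\pi$ be a uniformizer of $v$ and set
$$y=\frac{y'+\pi c^jg}{1+\pi c^jh}.$$
This vector is regular and agrees with $y'$ along $U\cap C$. As $j\to\infty$, it tends to $g/h$ with respect to every $w\in W$. Hence, for large $j$, the rational function $a=q(y)/\sigma$ on $\mathcal C$ is regular with value $1$ at all points of $U\cap C$ and at all generic points of $C$.

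\smallskip
\emph{Step 3: the remaining points.} The set $Z$ of points of $C$ at which $a$ is not regular therefore consists of finitely many nonreal closed points. By density, $a$ has value $1$ everywhere on $C\setminus Z$. By $(P_r)$, the residue fields of the points of $Z$ have level less than $N$. The Chinese remainder theorem, applied in an affine open set containing $Z$, gives $u_1,\dots,u_{N-1}\in F$ such that
$$b=-(u_1^2+\dots+u_{N-1}^2)$$
is regular with value $1$ at each point of $Z$. An extension $w$ of $v$ to $F$ now satisfies $w(b-1)>0$ if its centre lies in $Z$, and $w(a-1)>0$ otherwise. By Proposition \ref{split} we have $a\in\Sq_N(F)$, and so $\sigma=q(y)/a\in\Sq_N(F)$.
\end{proof}

\begin{cor}\label{rankone}
Assume that $v$ has value group $\ZZ$ and that $\kappa_v$ satisfies $(P_r)$. Then $G_r(F^w)$ is trivial for all but finitely many $w\in V(F/v)$, and the natural map $G_r(F)\to\prod_{w\in V(F/v)}G_r(F^w)$ is an isomorphism.
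\end{cor}
\begin{proof}
The first claim follows from Proposition \ref{finite}, Corollary \ref{inherit}\,$(a)$ and Lemma \ref{local}. The map is injective by Proposition \ref{lgp}. Given nonzero sums of squares $\sigma_w=\sum_ix_{w,i}^2$ in finitely many $F^w$, choose $x_i\in F$ close to $x_{w,i}$ for each of these $w$. Then $\sum_ix_i^2$ lies in the square class of $\sigma_w$ in $F^w$. So the map is surjective.
\end{proof}

\begin{thm}\label{main}
Let $r\geq1$ and $n\geq0$. Let $v$ be a henselian valuation on $K$ with value group $\ZZ^n$, ordered lexicographically, such that $\kappa_v$ is real and $p(\kappa_v(X))\leq2^r$. Let $F/K$ be a function field in one variable. Then $\XX^r(F/v)$ is finite and
$$G_r(F)\simeq(\ZZ/2\ZZ)^{|\XX^r(F/v)|}\times\prod_{w\in V(F/v)}G_r(\kappa_w).$$
Hence $|G_r(F)|=2^{|\XX^r(F/v)|}$ if and only if $p(\kappa_w)\leq 2^r$ for all $w\in V(F/v)$. In particular, this equality holds if $p(E)\leq2^r$ for every function field in one variable $E/\kappa_v$.
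\end{thm}
\begin{proof}
We use induction on $n$. For $n=0$, the set $\XX^r(F/v)$ is empty and $V(F/v)$ consists of the trivial valuation, so there is nothing to prove.

Let $n\geq1$ and let $v_1$ be the rank-one coarsening of $v$. For a nontrivial coarsening $v'$ of $v$, let $\overline{v'}$ be the induced valuation on $\kappa_{v_1}$. Both $v_1$ and $\overline v$ are henselian \cite[Corollary 4.1.4]{EP}, so $\kappa_{v_1}$ satisfies $(P_r)$ by Corollary \ref{inherit}\,$(b)$. A valuation in $V(F/v')$ is the same as a valuation $w\in V(F/v_1)$, its rank-one coarsening, together with a valuation in $V(\kappa_w/\overline{v'})$. This correspondence preserves residue fields. Therefore
$$|\XX^r(F/v)|=\sum_{w\in V(F/v_1)}m_w,\qquad\text{where }m_w=\varepsilon(w)+|\XX^r(\kappa_w/\overline v)|.$$
By Lemma \ref{local} and the induction hypothesis, each $m_w$ is finite and
$$G_r(F^w)\simeq(\ZZ/2\ZZ)^{m_w}\times\prod_{u\in V(\kappa_w/\overline v)}G_r(\kappa_u).$$
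By Corollary \ref{rankone}, applied to $v_1$, almost all of these groups are trivial and their product is $G_r(F)$. So almost all $m_w$ vanish, and the statement follows.
\end{proof}

\section{Sums of two squares}

A real field is \emph{hereditarily euclidean} if in each of its real finite extensions every element is a square or the negative of a square. Every function field in one variable over such a field has Pythagoras number at most $2$; see \cite[Corollary 4.6]{BV}, and \cite{Witt} for $\RR$. We thus recover the result in the form announced in the introduction of \cite{MF}.

\begin{cor}\label{euclid}
Assume that $K$ has a henselian valuation $v$ with value group $\ZZ^n$ and hereditarily euclidean residue field, and let $F/K$ be a function field in one variable. Then $|\Sq(F)/\Sq_2(F)|=2^m$, where $m$ is the finite number of equivalence classes of valuations on $F$ with value group $\ZZ^i$, $1\leq i\leq n$, whose residue field is nonreal and does not contain $\sqrt{-1}$.
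\end{cor}
\begin{proof}
By Theorem \ref{main} it suffices to show that every such valuation $w$ lies in $\XX^1(F/v)$. By Hensel's lemma, $\OO_v^\times/\{\pm1\}$ is $2$-divisible, so $w$ vanishes on $\OO_v^\times$. Every element of $\OO_v$ is a sum of two units, so $w$ restricts to a coarsening $v'$ of $v$. As $\kappa_{v'}$ satisfies $(P_1)$, its nonreal algebraic extensions contain $\sqrt{-1}$. Hence $w\in V(F/v')$, and $v'$ is nontrivial because $w$ is.
\end{proof}

In this situation it is known that $\Sq(F)=\Sq_3(F)$; see \cite{BGVG,BDGMZ}. We finish by showing that the second factor in Theorem \ref{main} cannot be omitted in general.

\begin{ex}\label{counter}
Let $k=\RR(\!(t)\!)$. By Corollary \ref{inherit}\,$(b)$ we have $p(k(X))\leq2$. Let $E=k(X)(\sqrt{-1-X^2})$. The $t$-adic Gauss valuation extends to $E$ with uniformizer $t$ and with residue field $\RR(X)(\sqrt{-1-X^2})$, which has level $2$. By \eqref{nocancel} we have $t\notin\Sq_2(E)$. Since $E$ is nonreal, $G_1(E)$ is nontrivial. So \eqref{count} fails for $r=1$, $F=E$ and the trivial valuation on $k$.

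It fails in every rank. Let $v$ be the natural valuation on $K=k(\!(t_1)\!)\ldots(\!(t_n)\!)$ with residue field $k$, and let $F=K(X)(\sqrt{-1-X^2})$. Then $E$ is the residue field of a valuation in $V(F/v)$, so $|G_1(F)|>2^{|\XX^1(F/v)|}$ by Theorem \ref{main}.
\end{ex}

\end{document}
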